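# A universal aging law for training response of deep neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A training step on one example changes the prediction of a neural network at every input. This training response has been observed to decay as a power of time, and the decay has been explained with one hidden layer, one training point and frozen weights. We derive the law without these simplifications. Consider a finite network with a sigmoid output, built from standard layers and fitted to any binary dataset. The response of its training error is asymptotically $1/(2t)$, outside a set of times of logarithmic density zero. Neither the exponent nor the amplitude depends on the network. The architecture enters through an effective depth $m$, which fixes the growth of the weights $\theta$ and gives the loss $L\sim|\theta|^2/(m^2t\log^2t)$. The proof needs no homogeneity and covers normalization and softmax attention. For smooth networks it also covers mini-batch training at a fixed learning rate. Finally, we show that the response does not separate into an aging factor and a fixed kernel, and we calculate how its exponent depends on the input.

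*Keywords:* deep neural networks, training response, aging, effective depth

## I. Introduction

Large systems often relax by laws that do not depend on their details. Training a deep network is such a relaxation: many weights move together while one number, the loss, decreases. It is natural to ask which features of this motion are shared by all networks.

A convenient observable is the training response, the change $\Delta(x_o,x)$ of the output $f(x)$ caused by a step on an example $(x_o,y_o)$. It is governed by the neural tangent kernel, which can be constant at infinite width [1]. For finite networks Nakazato proposed the form

$$
\frac{\Delta(x_o,x)}{y_o-f(x_o)}\propto t^{-\tau}K(x_o,x), \tag{1}
$$

with a slowly changing kernel $K$ [2,3]. Ref. [3] traces the aging factor, and a drift of the peak of $K$, to the saturation of the output unit. That analysis uses one hidden layer and one example, and treats the weights as constants. It shows the power law numerically and suggests that more complicated networks behave in the same way.

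Related work concerns the loss. Tesauro, He and Ahmad obtained a $1/t$ decay by asymptotic analysis, and discussed corrections due to hidden units and other output functions [4]. Rigorous rates are known for linear models [5] and for homogeneous networks [6]. In homogeneous networks the weights also converge in direction and, if the network is smooth, align with the gradient [7]. Kunin et al. studied the margin of quasi-homogeneous networks, assuming that the normalized weights converge [8].

The most general rates we know are due to Cai et al. [9]. For networks close to homogeneous of degree $D$, and under a strong separability condition, they find the loss $1/(t\log^{2-2/D}t)$ up to constant factors. They leave normalization, softmax attention and gradient alignment to future work. Recent preprints establish directional convergence [10] and non-oscillation [11] for exact gradient flows of general definable potentials.

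Here we determine the exponent and the amplitude of aging without assuming homogeneity, strong separability or smoothness. We also obtain alignment and an asymptotic equivalent of the loss. The argument tolerates any vanishing relative error in the dynamics, even one that makes the trajectory oscillate. This lets us pass to finite learning rates. We define the model in the next section, then state and derive the law, and finally turn to the kernel.

## II. Model

We consider a network whose last layer is affine,

$$
f(x)=\sigma(z(x)),\qquad z(x)=a\cdot F(x,w)+b. \tag{2}
$$

All parameters $\theta=(a,b,w)\in\mathbb R^p$ are trained. For each input $x$ we make two assumptions.

- The feature vector $F(x,\cdot)$ is locally Lipschitz. It is *definable* in a fixed o-minimal structure that contains the exponential function.
- We have $|z(x)|\le C(1+|\theta|)^D$ for some $D\geq1$, and the Clarke subgradients of $z(x)$ grow at most polynomially in $|\theta|$.

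These assumptions hold for all finite compositions of dense, convolutional, residual, pooling and softmax attention layers, with ReLU, ELU, GELU or tanh units [12,13]. They also hold for layer normalization, with its usual positive constant in the denominator.

The output function $\sigma$ is definable and $C^1$, with $\sigma'>0$, $\sigma(-z)=1-\sigma(z)$ and $\sigma(\infty)=1$. For a dataset $\{(x_i,y_i)\}_{i=1}^n$ with $y_i\in\{0,1\}$, the margins are $q_i=(2y_i-1)z(x_i)$ and the loss is

$$
L=\tfrac12\sum_i(y_i-f(x_i))^2=\sum_i\ell(q_i),\qquad \ell(q)=\tfrac12\sigma(-q)^2 .
$$

We measure saturation by $\beta(q)=-q\ell'(q)/\ell(q)$. We assume that $\beta$ grows at most polynomially and tends to a limit $\beta_\infty\in(0,\infty]$. The logistic sigmoid of Ref. [3] has $\beta(q)=2q\sigma(q)$, so $\beta_\infty=\infty$.

When $L<\ell(0)=1/8$, we use the smoothed margin $Q=\ell^{-1}(L)$, as in Refs. [6,7]. It satisfies $0<Q\le\min_iq_i$.

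A *training trajectory* is a locally absolutely continuous curve such that, for almost every $t$,

$$
|\dot\theta+g|\le\delta(t)|g|,\qquad g=\sum_i\ell'(q_i)u_i,\qquad \delta(t)\to0. \tag{3}
$$

Here $u_i(t)\in\partial q_i(\theta(t))$ are measurable choices of subgradients. *Gradient flow* is the case $\delta=0$.

Let $e_i=y_i-f(x_i)$, and let $\Theta_{ij}=\nabla f(x_i)\cdot\nabla f(x_j)$ be the tangent kernel formed with these subgradients. The response of the training error is

$$
A(t)=\frac{e^{T}\Theta e}{|e|^2}=\frac{|g|^2}{2L}.
$$

For one example, $A$ is the left side of (1) at $x=x_o$, per unit learning rate. This is the aging term of Ref. [3].

We use four standard facts. The first three are in Ref. [12], and the chain rule is Theorem 5.8 of Ref. [14].

**(F1)** A definable function $U$ on a half-line is eventually $C^1$ and monotone, and so is $U'$. Hence $U'$ has a limit in $[-\infty,\infty]$, equal to $\lim U(Y)/Y$. An unbounded definable subset of $[0,\infty)$ contains a half-line.

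**(F2)** A definable family of nonempty sets has a definable selection.

**(F3)** In a definable family of curves, each domain splits into a uniformly bounded number of points and intervals on which the curve is $C^1$ with monotone coordinates. For a definable family $S(Y)\subset\mathbb R$, the endpoints of the components are eventually given by finitely many definable functions of $Y$.

**(F4)** If $q$ is definable and locally Lipschitz, the graph of $\partial q$ is definable. Along any absolutely continuous curve, at almost every time, $\dot q=u\cdot\dot\theta$ for all $u\in\partial q$.

## III. Results

### A. A universal law of aging

We call a set of times $E$ *sparse* if $\int_{E\cap[1,T]}dt/t=o(\log T)$.

**Theorem 1.** *Let $\theta(t)$ be a training trajectory with $L\to0$. It has an effective depth $m\in[1,D]$, taken from a finite set that depends only on the network and the dataset. With*

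$$
\gamma=\Big(1+\frac{2}{m\beta_\infty}\Big)^{-1},
$$

*the following statements hold.*

*(i) The response obeys*

$$
\lim_{T\to\infty}\frac1{\log T}\int_1^T\big|2tA(t)-\gamma\big|\frac{dt}{t}=0 .
$$

*(ii) As $t\to\infty$, we have $|\theta|=Q^{1/m+o(1)}$ and $L=t^{-\gamma+o(1)}$.*

*(iii) As $t\to\infty$ outside a sparse set $E$, the angle between $\theta$ and $-g$ tends to zero, and*

$$
A\sim\frac{\gamma}{2t},\qquad L\sim\frac{\gamma\,|\theta|^2}{m^2\beta(Q)^2\,t}.
$$

*For gradient flow, $L\to0$ holds as soon as $L<1/8$ at some time. If $n=1$, it holds for every initial condition.*

For the logistic sigmoid, $\gamma=1$, and (ii) gives $\beta(Q)\sim2Q\sim\log t$. Outside $E$ we therefore have

$$
\boxed{\;A\sim\frac1{2t},\qquad L\sim\frac{|\theta|^2}{m^2\,t\log^2t},\qquad|\theta|=(\log t)^{1/m+o(1)}.\;} \tag{4}
$$

The aging curve thus carries no information about depth, width or data. This changes if the output saturates slowly. For $\sigma(z)=\frac12+\frac{z}{2(1+|z|)}$ we have $\beta_\infty=2$, and the amplitude $\gamma=m/(m+1)$ reveals the effective depth.

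The effective depth need not count layers. If the features are bounded, we can take $D=1$, so $m=1$ however deep the network is.

### B. Derivation of the law

We show that the trajectory approaches a definable curve in the plane of $\log|\theta|$ and $\log Q$. This forces it to be nearly radial most of the time. The ideas of testing an estimate on definable curves, and of extracting finitely many characteristic exponents, come from work on Thom's gradient conjecture [15].

**Step 1: the last layer bounds the gradient.** Call $(\theta,v)$ a *state* if $L(\theta)<\ell(0)$ and $v=g/\ell'(Q)$ for some choice of subgradients. The states form a definable set. We write $\beta=\beta(Q)$ and

$$
r=|\theta|,\quad X=\log r,\quad Y=\log Q,\quad \Lambda=-\log L,\quad G=\frac{r|v|}{Q}.
$$

These definitions give

$$
|g|=\frac{L\beta G}{r},\qquad 2A=\frac{L\beta^2G^2}{r^2},\qquad\frac{d\Lambda}{dY}=\beta. \tag{5}
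$$

The $(a,b)$ part of every subgradient of $z$ is $(F,1)$, whose product with $(a,b)$ is $z$. This is Euler's identity for the last layer, a special case of the one in Ref. [8]. It yields

$$
G\ge\frac{(a,b)\cdot v_{(a,b)}}{Q}=\sum_i\frac{\ell(q_i)}{L}\,\frac{\beta(q_i)}{\beta(Q)}\ge1-o(1), \tag{6}
$$

uniformly as $Q\to\infty$. For the last inequality, recall that $q_i\ge Q$, and that $\beta$ either has a finite positive limit or is eventually increasing.

We can now prove the two criteria for $L\to0$. Suppose that a gradient flow has $L(t_0)<\ell(0)$. For $t\ge t_0$, the sum in (6) gives $\beta G\ge\beta_0=\inf_{q\ge Q(t_0)}\beta(q)>0$. Since $\dot\Lambda=|g|^2/L$, we get

$$
|\dot X|\le\dot\Lambda/\beta_0,\qquad \dot\Lambda\ge\beta_0^2L/r^2 .
$$

If $\Lambda$ were bounded, $r$ would be bounded and $\dot\Lambda$ would have a positive lower bound, which is a contradiction. If $n=1$, the bias gives $|u_1|\ge1$. Then $\dot q_1\ge|\ell'(q_1)|$, so $q_1\to\infty$.

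**Step 2: homogeneity emerges at infinity.** Let $\omega=\theta/r$ and $\hat v=v/|v|$. Let $c$ and $s\ge0$ be the cosine and sine of the angle between them. By (F4), $dQ=v\cdot d\theta$ almost everywhere along a curve of states. In our variables this reads

$$
dY=G\,(c\,dX+\hat v\cdot d\omega),\qquad|\hat v\cdot d\omega|\le s\,|d\omega|. \tag{7}
$$

On a training trajectory with $L\to0$, we have $\dot\theta=|g|(\hat v+o(1))$. At late times $\dot Y=(1+o(1))L\beta G^2/r^2$ is locally bounded away from zero. We may therefore use $Y$ as the time variable, and

$$
\frac{d\theta}{dY}=\frac rG\,(\hat v+o(1)). \tag{8}
$$

Equations (6) and (8) give $X/Y\le1+o(1)$. The growth bound on $z$ gives $X/Y\ge1/D-o(1)$. From now on we consider only states with $1/(2D)\le X/Y\le2$. They include all late states of the trajectory.

We claim that, uniformly over these states,

$$
\frac1G=c\,\frac XY+o(1)\qquad(Y\to\infty). \tag{9}
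$$

Otherwise the error exceeds a fixed positive number at arbitrarily large $Y$. By (F1) and (F2), it does so along a definable curve of states parametrized by $Y$. On that curve $\omega$ and $X/Y$ are bounded. So (F1) gives $d\omega/dY\to0$ and $dX/dY=X/Y+o(1)$. Equation (7) then gives (9) almost everywhere on the curve, a contradiction.

Combining (8) and (9), the trajectory satisfies

$$
\frac{dX}{dY}=(1-s^2)\frac XY+o(1). \tag{10}
$$

**Step 3: nearly radial states are rare.** For $0<\kappa\le1/2$, let $S_\kappa(Y)$ be the set of values of $X$ taken by states at level $Y$ with $s\le\kappa$. Its total length satisfies

$$
|S_\kappa(Y)|\le C_0\kappa, \tag{11}
$$

with $C_0$ independent of $\kappa$ and $Y$.

To see this, select one such state definably for each $(\kappa,Y,X)$. Fix $\kappa$ and $Y$. By (F3), the curve $X\mapsto\omega$ has a bounded number of pieces with monotone coordinates. It lies on the unit sphere, so its length is uniformly bounded. Along it $dY=0$, and (7) gives $|c|\le s|d\omega/dX|$. Thus $|d\omega/dX|\ge1/(2\kappa)$ almost everywhere. Integration over $S_\kappa(Y)$ proves (11).

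**Step 4: the trajectory approaches a definable curve.** Suppose that $X\notin S_{1/2}(Y)$ at all late times. Then $s>1/2$, and (10) gives $dX/dY\le\frac45X/Y$ eventually. Hence $X=O(Y^{4/5})$, which contradicts $X\ge Y/(2D)$.

So the trajectory meets $S_{1/2}(Y)$ at arbitrarily large $Y$. By (11) and (F3), there is an endpoint function $\zeta(Y)$ of $S_{1/2}(Y)$ such that

$$
Z=X-\zeta(Y)
$$

has a finite accumulation point as $Y\to\infty$. Define $m$ by $1/m=\lim\zeta'=\lim\zeta/Y$. Step 2 shows that $1\le m\le D$. The endpoint functions are finite in number and do not depend on the trajectory, so the same is true of the possible values of $m$.

While $Z$ lies in any fixed bounded interval, (10) becomes

$$
\frac{dZ}{dY}=-\frac{s^2}{m}+o(1). \tag{12}
$$

We show that $Z$ converges. If it does not, choose a compact interval $I$ of positive length strictly between its lower and upper limits. Choose $\kappa$ with $C_0\kappa<|I|$.

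The endpoints of $S_\kappa(Y)-\zeta(Y)$ converge in $[-\infty,\infty]$, and its length is at most $C_0\kappa$. Hence $I$ contains a fixed open interval $J$ that this set misses for all large $Y$. At late times $Z\in J$ therefore implies $s>\kappa$, and so $dZ/dY<0$ by (12). Thus $Z$ cannot cross $J$ upward, which contradicts the choice of $I$.

The limit of $Z$ is finite, and we absorb it into $\zeta$. Integrating (12), and using (9), we obtain

$$
X=\zeta(Y)+o(1),\qquad\int_Y^{Y+1}s^2\,dY\to0,\qquad\frac mG=c+o(1). \tag{13}
$$

The first relation proves $r=Q^{1/m+o(1)}$.

**Step 5: return to training time.** The definable function $\log\beta$ is $O(Y)$. By (F1), $d\log\beta/dY$ has a finite limit, and this limit is zero if $\beta_\infty<\infty$. So $\beta=d\Lambda/dY$ changes by a bounded factor on each unit interval of $Y$. Summing the second relation of (13) over these intervals gives

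$$
\int^{\Lambda}s^2\,d\Lambda=o(\Lambda). \tag{14}
$$

Define a reference clock $M=e^{\Lambda+2\zeta}/(m\beta)^2$. It satisfies

$$
\frac{d\log M}{d\Lambda}=1+\frac2\beta\Big(\zeta'-\frac{d\log\beta}{dY}\Big)\to\frac1\gamma. \tag{15}
$$

By (3), $\dot\Lambda=2A(1+o(1))$. Equations (5) and (13) then give

$$
\frac{dt}{d\Lambda}=M\,(1-s^2+o(1)). \tag{16}
$$

Integrating (15) and (16), we find

$$
t\le(\gamma+o(1))M,\qquad\gamma\log t\le\Lambda+o(\Lambda). \tag{17}
$$

Put $\psi=\gamma\,d\log t/d\Lambda$. By (16) and the first bound in (17), $\psi\ge1-s^2-o(1)$. So (14) gives $\int(1-\psi)_+\,d\Lambda=o(\Lambda)$. The second bound in (17) gives $\int(\psi-1)\,d\Lambda\le o(\Lambda)$. Since $|1-\psi|=2(1-\psi)_++(\psi-1)$, we conclude that

$$
\int^T\Big|\dot\Lambda-\frac\gamma t\Big|\,dt=\int^{\Lambda(T)}|1-\psi|\,d\Lambda=o(\Lambda(T)). \tag{18}
$$

Thus $\Lambda\sim\gamma\log t$, which completes (ii). Replacing $\dot\Lambda$ by $2A$ in (18) costs $o(\Lambda)$, and this proves (i).

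Equations (14) and (18) also give $\int^Ts^2\,dt/t=o(\log T)$. A nonnegative function whose running mean tends to zero tends to zero outside a set of density zero (the Koopman–von Neumann lemma). We apply this to $|2tA-\gamma|+s^2$ in the variable $\log t$, and obtain $E$.

Outside $E$ we have $s\to0$. The last relation of (13) excludes $c\to-1$, so $c\to1$ and $G\to m$. Substitution into (5) gives the formula for $L$. This proves Theorem 1. ∎

The proof uses only that $\ell$ is positive, definable and $C^1$, that $\ell'<0$, and the conditions on $\beta$. So it also applies to the exponential and binary cross-entropy losses, with $A=|g|^2/(2L)$ and the threshold $\ell(0)$. For both losses $\beta(Q)\sim\log t$, and (4) holds unchanged.

**The exceptional set cannot be removed from Theorem 1.** Take one example with margin

$$
q=b+a(w_0+U),\qquad U=\frac{w_1}{\sqrt{1+w_1^2+w_2^2}} .
$$

Use the time $d\lambda=|\ell'(q)|dt$. Let $a,b,w_0$ follow their exact equations $a'=w_0+U$, $b'=1$ and $w_0'=a$, starting from $a=w_0=1$. Then $a+w_0\geq1+e^\lambda$ and $|a-w_0|\le1$.

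For $k=1,2,\dots$, let $(w_1,w_2)$ follow its exact equation along the axis from $(-k,0)$ to $(k+1,0)$. Then move it to $(-k-1,0)$ along a half circle at speed $a/k$. On the circle $|\nabla U|=O(1/k)$, so (3) holds with $\delta=O(1/k)$.

At every passage through $w_1=w_2=0$, we have $s^2\ge a^2/(1+w_0^2+2a^2)$, which tends to $1/3$. So $L\to0$, but alignment fails at arbitrarily late times.

### C. Finite learning rates

From here on, $\sigma$ is the logistic sigmoid. In each epoch, split the data into batches in any way and visit them in any order. For a batch $B$, make the step

$$
\theta\leftarrow\theta-\eta\sum_{i\in B}\nabla_\theta\,\ell(q_i).
$$

This includes gradient descent and stochastic gradient descent with reshuffling. An epoch takes time $\eta$, and we interpolate linearly between the ends of epochs.

We assume here that each $\nabla z(x_i)$ is Lipschitz on balls about the origin, with a constant polynomial in the radius. Among the layers listed in Sec. II, this excludes only ReLU and max pooling.

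**Theorem 2.** *There are $N$ and $\varepsilon_0>0$, depending only on the network and the dataset, with the following property. If*

$$
\varepsilon=(1+\eta)\,L\,(1+|\theta|)^N\le\varepsilon_0
$$

*at the start of some epoch, then the path is a training trajectory with $L\to0$, and Theorem 1 applies. The condition is met for all sufficiently small $\eta$ if gradient flow from the same initial point reaches $L<1/8$.*

*Proof.* Put $\bar r=1+r$. Choose $k\geq1$ such that the gradients $\nabla z(x_i)$ and their Lipschitz constants are $O(\bar r^k)$ on the unit ball around $\theta$. Set $N=3k+1$.

Consider the ball of radius $\bar r^{-k}$ around the start of the epoch. The margins change by $O(1)$ on it. Since $|\ell'|,|\ell''|\le C\ell$, the loss changes by a bounded factor. Each batch gradient is $O(L\bar r^k)$ there, with Lipschitz constant $O(L\bar r^{2k})$.

For small $\varepsilon_0$, the epoch stays in this ball and has total length $O(\eta L\bar r^k)$. Its mean velocity therefore differs from $-\nabla L$, at every point of the interpolating segment, by $O(\eta L^2\bar r^{3k})$.

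By (5) and (6), $|\nabla L|\ge4NL/\bar r$ once $L$ is small. Thus the inequality in (3) holds with $\delta=O(\varepsilon)$, and we may assume $\delta\le1/3$. It follows that

$$
\dot\Lambda\ge\frac{2|\nabla L|^2}{3L},\qquad\Big|\frac{d\log\bar r}{d\Lambda}\Big|\le\frac{2L}{\bar r|\nabla L|}\le\frac1{2N}.
$$

Hence $\varepsilon e^{\Lambda/2}$ does not increase, and the argument repeats in every later epoch. If $\Lambda$ were bounded, $\bar r$ would be bounded and $\dot\Lambda$ would have a positive lower bound. So $\Lambda\to\infty$, and then $\varepsilon\to0$ and $\delta\to0$.

For the last statement, Theorem 1(ii) gives $L\bar r^N\to0$ along the gradient flow. As $\eta\to0$, the discrete path converges to the flow on bounded time intervals, uniformly in the choice of batches. ∎

### D. The response kernel

We now consider the response at an arbitrary input. To leading order it depends only on the present prediction there.

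**Theorem 3.** *Consider a training trajectory with $L\to0$ and an input $x$. Suppose that $|\theta||u|=O(\log t)$ uniformly over $u\in\partial z(x)$. Then, outside a sparse set,*

$$
\dot f(x)=\frac{f(x)(1-f(x))}{t}\left[\frac{z(x)}{\log t}+o(1)\right]. \tag{19}
$$

*Proof.* Consider the states of Step 2, together with a subgradient $u\in\partial z(x)$ such that $r|u|\le CQ$. Euler's identity for the last layer gives $|z|\le r|u|\le CQ$.

Along a definable curve of such triples, (F1) gives $d(z/Q)/dY\to0$, so $dz/dY=z+o(Q)$. The chain rule also gives $dz/dY=(X/Y)\,\theta\cdot u+o(Q)$. The argument used for (9) therefore shows, uniformly, that

$$
(X/Y)\,\theta\cdot u=z+o(Q).
$$

On the trajectory $X/Y\to1/m$. Outside $E$, equation (8) reads $d\theta/dY=\theta/m+o(r)$, so $dz/dY=z+o(Q)$. Finally $\dot Y=\dot\Lambda/\beta\sim1/(t\log t)$ and $\sigma'=f(1-f)$. ∎

We can now test (1) in the setting where it was proposed. Take inputs in $\{\pm1\}^d$ and gradient flow on one example, with $y_o=1$. The left side of (1), per unit learning rate, is

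$$
R(x,t)=\frac{\dot f(x)}{1-f(x_o)} .
$$

Let $h$ be the Hamming distance between $x$ and $x_o$, and put

$$
\tau(h)=\max\Big(1-\frac h{d+1},\ \frac12\Big). \tag{20}
$$

**Theorem 4.** *Consider a fully connected network with $D\ge2$ affine layers and ReLU, ELU or GELU units.*

*(a) Suppose that $z(x_o)\ge c_0|\theta|^D$ at late times, for some $c_0>0$. Then $R=t^{-\tau(h)+o(1)}$ for every $h<(d+1)/2$, outside a sparse set.*

*(b) For one hidden layer of ReLU or ELU units, this hypothesis holds if some unit starts with a positive output weight and a positive preactivation at $x_o$.*

*(c) In case (b) with ReLU, suppose also that no preactivation at $x_o$ starts at zero. Then $A\sim1/(2t)$ and $R=t^{-\tau(h)+o(1)}$ for every $h$, with no exceptional set.*

For $H$ hidden units with independent, symmetric and continuously distributed initial weights, the conditions in (b) and (c) have probability $1-(3/4)^H$.

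*Proof of (a).* Write $\tilde x=(x,1)$, $z_o=z(x_o)$ and

$$
\mu=\frac{\tilde x\cdot\tilde x_o}{d+1}=1-\frac{2h}{d+1}.
$$

The rows of the first weight matrix $W$, with biases included, move only along $\tilde x_o$. So $W\tilde x-\mu W\tilde x_o$ is constant in time.

Each activation $\phi$ lies within a bounded distance of ReLU. For $\mu\ge0$ this gives $\phi(\mu\alpha+\alpha')=\mu\phi(\alpha)+O(1+|\alpha'|)$. By induction, the preactivations of layer $k$ at $x$ differ from $\mu$ times those at $x_o$ by $O(r^{k-1})$. Since $z_o=Q\sim\frac12\log t$, we get

$$
z(x)=\mu z_o+O(r^{D-1})=\big(\tfrac\mu2+o(1)\big)\log t. \tag{21}
$$

Subgradients of $z(x)$ are $O(r^{D-1})$, and $r^D=O(\log t)$, so Theorem 3 applies. For $\mu>0$ it gives $\dot f(x)=t^{-1-\mu/2+o(1)}$. Dividing by $1-f(x_o)=t^{-1/2+o(1)}$ yields the exponent $(1+\mu)/2=\tau(h)$.

*Proof of (b).* Put $\nu=\sqrt{d+1}$, and write the preactivation of unit $j$ at $x_o$ as $\nu\xi_j$. Let a prime on a weight or on $z$ denote the derivative in the time $d\lambda=|\ell'(z_o)|dt$. The moving coordinates obey

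$$
a_j'=\phi(\nu\xi_j),\qquad\xi_j'\in\nu a_j\,\partial\phi(\nu\xi_j),\qquad b'=1 .
$$

The activation is 1-Lipschitz and vanishes at zero, so $r=O(e^{\nu\lambda})$. In particular $\lambda\to\infty$.

A unit with $a_j,\xi_j>0$ keeps these signs, and $a_j+\xi_j$ is proportional to $e^{\nu\lambda}$. Thus $z_o'=|\theta'|^2\ge c_1e^{2\nu\lambda}$ for some $c_1>0$. Integration gives $z_o\ge c_0r^2$ at late times.

*Proof of (c).* Inactive units do not move. An active unit follows the hyperbolic motion familiar from linear networks [16],

$$
\xi_j=P_je^{\nu\lambda}+\bar P_je^{-\nu\lambda},\qquad a_j=P_je^{\nu\lambda}-\bar P_je^{-\nu\lambda}.
$$

If $P_j>0$, it stays active and grows. If $P_j=0$, it decays. If $P_j<0$, it reaches $\xi_j=0$ with $a_j<0$ and stops.

Therefore $z_o'\sim2\nu z_o$. Integrating $dt/dz_o\sim e^{2z_o}/(2\nu z_o)$ gives $t\sim e^{2z_o}/(4\nu z_o)$. Hence

$$
A=\sigma'(z_o)^2z_o'\sim\frac1{2t},\qquad R=\sigma'(z_o)\,\sigma'(z(x))\,z'(x).
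$$

If $\mu\ge0$, every unit contributes a nonnegative term to $z'(x)$, and the bias contributes 1. So $1\le z'(x)\le Cz_o$, and (21) gives the exponent.

If $\mu<0$, all growing units eventually become inactive at $x$. Then $z'(x)\to1$ and $z(x)=O(\lambda)=o(\log t)$. The exponent is $1/2$. ∎

## IV. Discussion

Ref. [3] suggested that a very small network captures the aging of complicated ones. Theorem 1 proves this for the response of the training error, and gives both its exponent and its amplitude. The affine last layer keeps the gradient from becoming too small. Definability then makes the motion radial at most times, so the whole network relaxes like one coordinate raised to the power $m$. The degree of homogeneity, which is an assumption in Refs. [6,7,9], is here produced by the dynamics.

The effective depth can depend on the initial condition. The network of Ref. [3] has $m=2$ under the condition of Theorem 4(b). It has $m=1$ if all its ReLU units start inactive, because only the output bias then moves. Both cases have the same aging curve, and their losses differ by a logarithm.

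The factorization (1), however, is not an asymptotic law. It fails already for the network used to explain it. With input size 8, equation (20) gives the exponents $1,\ 8/9,\ 7/9,\ 2/3,\ 5/9$ at distances $0$ to $4$, and $1/2$ beyond. Relative to the training point, the response at distance $h$ grows as $t^{1-\tau(h)+o(1)}$. This quantifies the peak shift reported in Ref. [3]. The peak eventually lies among inputs that differ from $x_o$ in more than half of their bits.

For $C^1$ networks, the exceptional set disappears on any trajectory that does not oscillate, meaning one that is eventually inside or eventually outside each definable set. This is the property studied in Ref. [11] for exact flows. On such a trajectory $s$ has a limit, which is zero by (14). Equations (15) and (16) then give $t\sim\gamma M$, so Theorem 1(iii) holds at all late times. Our proofs do not assume this property, and the example in Sec. III B shows that it can fail under (3).

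Some questions remain open. Our results are asymptotic and do not bound the time at which the law sets in. They cover ReLU networks in continuous time, but not at a finite learning rate. They also require that the labels are fitted. With noisy labels the loss cannot vanish, so the feature space reduction observed in Ref. [3] needs a separate theory.
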